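\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Rst}{\mathbb{R}}
\newcommand{\Zst}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Loc}{\mathrm{Loc}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\title[Conditions for phase-space covers]{Necessary and sufficient conditions for phase-space covers of coorbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 42C15, 42C40, 43A15}
\keywords{Coorbit theory, localization operator, phase-space cover, dominating set, weak limit}

\begin{document}
\begin{abstract}
We determine when a family of phase-space multipliers gives an equivalent norm on a coorbit space. The group and the weight are unrestricted, and quasi-Banach spaces are allowed. For non-negative symbols the equivalence holds exactly when their sum is dominating. If the sum is bounded below, finitely many eigenfunctions of each multiplier yield an atomic decomposition. The exponent in our decay assumption on the symbols is optimal. For complex symbols we give a criterion in terms of weak limits. For $L^2$ and for modulation spaces we also treat covers whose members have arbitrary size.
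\end{abstract}
\maketitle

\section{Introduction}
Coorbit theory \cite{FG} describes a function space through the size of a transform of its elements. The transforms are functions on a locally compact group $\Gc$, the phase-space. They fill the range $S_E$ of a projection $P$, and their size is measured in a solid space $E$. Besov spaces arise in this way from the wavelet transform, and modulation spaces from the short-time Fourier transform. A bounded function $\theta$ on $\Gc$ acts on $S_E$ by the \emph{phase-space multiplier} $f\mapsto P(\theta f)$. Given symbols $\theta_\gamma$ concentrated near points $\gamma\in\Gc$, one asks whether
\begin{equation}\label{eq_intro}
\norm{f}_{S_E}\approx\big\lVert\big(\norm{P(\theta_\gamma f)}_B\big)_\gamma\big\rVert_{E_d},\qquad f\in S_E .
\end{equation}
Here $E_d$ is the discrete version of $E$, and $B$ is an auxiliary space such as $L^2$.

D\"orfler, Feichtinger and Gr\"ochenig \cite{DFG,DG} proved \eqref{eq_intro} for modulation spaces and lattice translates of one symbol. Romero \cite[Theorem 3]{Ro} proved it on every group, for Banach spaces $E$, when $m:=\sum_\gamma\theta_\gamma\equiv1$. In \cite[Theorem 4]{Ro} he relaxed this to $m\approx1$ by inverting the multiplier with symbol $m$. That step relies on spectral invariance, and its hypotheses exclude the affine group and exponential weights. D\"orfler and Romero \cite{DR} treated non-negative symbols with $m\approx1$ and built frames from eigenfunctions of the multipliers. They did so for $L^2$ on general groups and, again by spectral invariance, for modulation spaces. The same tool underlies the recent lifting theorem \cite{BG}.

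In this article we replace these sufficient conditions by necessary and sufficient ones. Our main result, Theorem \ref{th_main}, concerns non-negative symbols, an orthogonal projection $P$, and any group, weight and quasi-Banach space $E$. It states that \eqref{eq_intro} holds if and only if $m$ is \emph{dominating}, which means that the local integrals of $m\abs f$ control the norm of $f$. Thus only the sum of the symbols matters, and $m\approx1$ is always enough. In that case the eigenfunctions of \cite{DR} give an atomic decomposition of all the coorbit spaces at once, with dual molecules (Theorem \ref{th_atoms}).

Theorem \ref{th_main} applies to every cover by uniformly bounded regions. For symbols with tails it asks for the square of the decay assumed in \cite{Ro}. This cannot be avoided. Theorem \ref{th_counter} shows that the result fails for wavelets with any exponent below $2$, and that it fails for compactly supported symbols of variable sign. In these examples $m\approx1$, but the multiplier with symbol $m$ is not injective. So the route through its invertibility is closed.

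For complex symbols with the decay assumed in \cite{Ro}, we prove a different criterion (Theorem \ref{th_limits}). In the setting of a group representation, \eqref{eq_intro} holds uniformly for all Banach spaces $E$ with a given control weight if and only if no weak limit of translates of the family annihilates a non-zero function of moderate growth. Exact partitions of unity are a special case. The criterion is also sufficient for quasi-Banach spaces, but we do not prove its necessity there. Finally, for $L^2$ and for modulation spaces we characterize non-negative covers with no localization assumption at all (Theorems \ref{th_large} and \ref{th_tf}).

Several of our tools come from earlier work. Thresholding the eigenvalues of the multipliers is an idea of \cite{DR}. Making an envelope small by truncating it at a small height is a device of Romero, van Velthoven and Voigtlaender \cite{RVV}, who used it to construct dual molecules. The quasi-Banach framework follows \cite{VV}. Weak limits go back to Beurling \cite{Be}; see \cite{GOR} for their use in time-frequency analysis, and \cite{Te} for stability of matrices on groups of polynomial growth. Slowly varying cutoffs are used as in Sj\"ostrand's work \cite{Sj}.

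Sections \ref{sec_prel} and \ref{sec_model} fix the setting. Section \ref{sec_approx} contains the key estimate, and Section \ref{sec_main} derives the main result from it. Section \ref{sec_sharp} gives the counterexamples. Sections \ref{sec_limits} and \ref{sec_large} deal with complex symbols and with covers of arbitrary size. Section \ref{sec_app} contains applications.

\section{Preliminaries}\label{sec_prel}
\subsection{Notation}
The group $\Gc$ is locally compact and $\sigma$-compact, with identity $e$. We integrate with respect to left Haar measure, and the modular function satisfies $\abs{Xy}=\Delta(y)\abs X$. We write $L_xF(y)=F(x^{-1}y)$, $R_xF(y)=F(yx)$ and $F^\vee(x)=F(x^{-1})$, and we call $F$ symmetric if $F=F^\vee$. We fix compact sets $U_1\subseteq U_2\subseteq\dots$ such that every compact set lies in one of them. The notation $x\to\infty$ means that $x$ leaves every compact set.

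Fix an open, symmetric, relatively compact neighborhood $V$ of $e$, and set
\[
F^\#(x)=\sup_{xV}\abs F,\quad F_\#(x)=\sup_{Vx}\abs F,\quad F^\natural(x)=\sup_{VxV}\abs F,\quad F^\flat(x)=\int_{xV}\abs F .
\]
The first three are true suprema, so they are lower semicontinuous. For a positive measure $\mu$ let $\mu^\flat(x)=\mu(xV)$ and $\mu*\Phi(x)=\int\Phi(y^{-1}x)\,d\mu(y)$. Averaging $\abs{F(t)}\le F^\#(u)$ over $u\in tV$ gives
\begin{equation}\label{eq_avg}
\int\abs{\theta F}\le\abs V^{-1}\int\theta^\flat F^\# .
\end{equation}
A family $\Gamma$ of points is \emph{relatively separated} if $\rho:=\sup_x\#(\Gamma\cap xV)<\infty$.

\subsection{Function spaces}
Fix $0<p\le1$ and a measurable, locally bounded weight $w\ge1$ such that $w(xy)\le w(x)w(y)$ and $w(x)=\Delta(x^{-1})^{1/p}w(x^{-1})$. For $p=1$ these are the weights used in \cite{Ro}.

An \emph{environment} is a complete solid space $E$ of measurable functions on $\Gc$ that contains $\chi_V$ and satisfies
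\[
\norm{F+F'}_E^p\le\norm F_E^p+\norm{F'}_E^p,\qquad\norm{R_xF}_E\le C_E\,w(x)\norm F_E .
\]
By completeness and solidity, the first inequality extends to series of non-negative functions. Left invariance is not required. The spaces $L^p_w$, $L^\infty$ and $L^\infty_{1/w}$ are environments with $C_E=1$, and the involution $\vee$ is an isometry of $L^p_w$. If $F^\#\in E$, then $F$ is locally bounded. For relatively separated $\Gamma$ we put $\norm c_{E_d}=\norm{\sum_\gamma\abs{c_\gamma}\chi_{\gamma V}}_E$. Unless stated otherwise, implicit constants depend on $E$ only through $C_E$.

\subsection{Amalgam spaces}
Let $\Wc$ be the space of measurable $\Phi$ with $\norm\Phi_\Wc:=\norm{\Phi^\natural}_{L^p_w}<\infty$. Its non-negative elements are called \emph{envelopes}. The following facts are essentially standard \cite{FG,VV}.

\begin{lemma}\label{lem_am}
\begin{itemize}
\item[(a)] $\Wc$ is stable under $\vee$, $\natural$ and translations. Its elements are bounded, integrable and vanish at infinity. If $\abs{\Phi_n}\le\Phi\in\Wc$ and $\Phi_n\to0$ locally uniformly, then $\norm{\Phi_n}_\Wc\to0$.
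\item[(b)] For an envelope $\Phi$ and a measure $\mu\geq0$ we have $\norm{(\mu*\Phi)^\#}_E\lesssim\norm\Phi_\Wc\norm{\mu^\flat}_E$. In particular,
\begin{align}
\Big\lVert\Big(\int\abs F\,L_\gamma\Phi\Big)_\gamma\Big\rVert_{E_d}&\lesssim\norm\Phi_\Wc\norm{F^\flat}_E,\label{eq_an}\\
\Big\lVert\Big(\sum_\gamma\abs{c_\gamma}L_\gamma\Phi\Big)^\#\Big\rVert_E&\lesssim\norm\Phi_\Wc\norm c_{E_d}.\label{eq_syn}
\end{align}
\item[(c)] $\norm{\Phi*\Psi}_\Wc\lesssim\norm\Phi_\Wc\norm\Psi_\Wc$. Hence $\sum_{n\ge1}\Phi^{*n}\in\Wc$ when $\norm\Phi_\Wc$ is small.
\item[(d)] For every envelope $\Phi$ there is a symmetric envelope $\Xi\ge\Phi$, bounded away from zero on compact sets, such that $\sup_{u\in U}\Phi(uy)=o(\Xi(y))$ as $y\to\infty$, for all compact $U$. We then write $\Phi\ll\Xi$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The maps $\vee$ and $\natural$ commute. Every compact set is covered by finitely many left, or right, translates of $V$. Since translations are bounded on $L^p_w$, the stability claims follow. Next, $\abs V\abs{\Phi(x)}^p\le\int_{xV}(\Phi^\natural)^p$, which gives boundedness and decay, and $L^p\cap L^\infty\subseteq L^1$. The last claim is dominated convergence.

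(b) Take a relatively separated family $\{z_j\}$ with $\Gc=\bigcup_jz_jV$. If $y\in xz_jV$ and $v\in V$, then $y^{-1}xv\in Vz_j^{-1}V$. Therefore
\[
(\mu*\Phi)^\#\le\sum_j(\Phi^\vee)^\natural(z_j)\,R_{z_j}\mu^\flat .
\]
Moreover $\sum_j(\Phi^\vee)^\natural(z_j)^pw(z_j)^p\lesssim\norm{((\Phi^\vee)^\natural)^\#}_{L^p_w}^p\lesssim\norm\Phi_\Wc^p$. This proves the first estimate. For \eqref{eq_an}, note that $\int\abs FL_\gamma\Phi=\abs F*\Phi^\vee(\gamma)$ and that $\sum_\gamma\abs{F'(\gamma)}\chi_{\gamma V}\le\rho\,(F')^\#$ for any $F'$. For \eqref{eq_syn}, take $\mu=\sum_\gamma\abs{c_\gamma}\delta_\gamma$.

(c) We have $(\Phi*\Psi)^\natural\le(\Phi_\#*\abs\Psi)^\#$. Apply (b) with $E=L^p_w$.

(d) Choose $\varepsilon_n>0$ so small that
\[
\Phi_1=\Phi+\sum_n\varepsilon_n\Big(\chi_{U_n}+\sup_{u\in U_n}\Phi_\#(u\,\cdot)\Big)
\]
belongs to $\Wc$. By (a), there are compact sets $Q_n$ with $\norm{\Phi_1\chi_{\Gc\setminus Q_n}}_\Wc\le2^{-n}$. Put $\Phi_2=\Phi_1(1+\sum_n\chi_{\Gc\setminus Q_n})$ and $\Xi=\Phi_2+\Phi_2^\vee$.
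\end{proof}

\section{The model for phase-space}\label{sec_model}
We work under the following assumptions.
\begin{itemize}
\item[(A1)] $E$ is an environment.
\item[(A2)] $K$ is a measurable kernel on $\Gc\times\Gc$ and $H$ is a symmetric envelope. For all $x,y$,
\[
K(x,y)=\overline{K(y,x)}=\int K(x,t)K(t,y)\,dt,\qquad\abs{K(x,y)}\le H(y^{-1}x).
\]
\end{itemize}
Put $PF(x)=\int K(x,y)F(y)\,dy$ and $k_y=K(\cdot,y)$. By Schur's test, $P$ is an orthogonal projection on $L^2(\Gc)$. Its range $\Hc$ has reproducing kernel $K$, and $\norm{k_y}_2^2\le H(e)$. The \emph{atomic space} is
\[
S_E=\{f:\ f^\#\in E,\ f=Pf\text{ everywhere}\},\qquad\norm f_{S_E}=\norm{f^\#}_E .
\]
Since $\abs{PF}\le\abs F*H$, Lemma \ref{lem_am} gives
\begin{equation}\label{eq_flat}
\norm f_{S_E}\approx\norm{f^\flat}_E,\qquad f\in S_E .
\end{equation}

The cover and the norm used to measure its pieces are as follows.
\begin{itemize}
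\item[(B1)] $\Gamma$ is relatively separated, and the symbols $\theta_\gamma$, $\gamma\in\Gamma$, satisfy $\sum_\gamma\abs{\theta_\gamma}\in L^\infty$. They have \emph{order $s$}: for some envelope $g$,
\[
\int_{xV}\abs{\theta_\gamma}\le g(\gamma^{-1}x)^s,\qquad x\in\Gc,\ \gamma\in\Gamma .
\]
\item[(B2)] $\norm\cdot_B$ is a solid quasi-norm. For each envelope $\Phi$ we have $\norm\Phi_B<\infty$ and $\int\abs F\Phi\le C_\Phi\norm F_B$.
\end{itemize}
We write $m=\sum_\gamma\theta_\gamma$ and $M_\gamma f=P(\theta_\gamma f)$. A bounded family with $\theta_\gamma$ supported in $\gamma U$, for a fixed compact $U$, has every order.

\begin{rem}\label{rem_compare}
Let $p=1$. The spaces $E$ of \cite{Ro} are environments, and $S_E$ is the atomic space of \cite[Proposition 3]{Ro}. There it is only assumed that $H^\#,H_\#\in L^1_w$. This is no more general, because $H$ can be replaced by $H*H$ and $(H*H)^\natural\le H_\#*H^\#$.

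The condition on the symbols in \cite{Ro} is $\abs{\theta_\gamma}\le L_\gamma g_0$ with $(g_0*\chi_V)_\#\in L^1_w$. It implies order $1$ with $g=g_0*\chi_V$, since $g^\#$ is bounded by finitely many right translates of $g$.

The spaces $B$ of \cite{Ro} satisfy (B2). By Lemma \ref{lem_am}(b), so does $\norm F_B=\norm{F^\#}_{E'}$ for every environment $E'$.
\end{rem}

\section{Approximation by eigenfunctions}\label{sec_approx}
In this section and the next we assume (A1), (A2), (B1) and (B2), with \emph{non-negative symbols of order $2$}.

\begin{lemma}\label{lem_psi}
There is an envelope $\Psi$ such that $\norm{\theta_\gamma^{1/2}k_y}_2\le\Psi(\gamma^{-1}y)$ for all $\gamma$ and $y$.
\end{lemma}
\begin{proof}
Let $z=\gamma^{-1}y$ and $F(u)=g(u)H_\#(u^{-1}z)$. By \eqref{eq_avg} and the symmetry of $H$, we have $\norm{\theta_\gamma^{1/2}k_y}_2^2\le\abs V^{-1}\int F^2$. Let $\Psi=\abs V^{-1}g^\#*(H_\#)_\#$, which is an envelope. Then $\int F\le\abs V\Psi(z)$. Also $F(u)\le g^\#(uv)(H_\#)_\#(v^{-1}u^{-1}z)$ for $v\in V$, and averaging over $v$ gives $\sup F\le\Psi(z)$.
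\end{proof}

The operator $M_\gamma$ is positive on $\Hc$. Its trace is $\int\theta_\gamma(x)K(x,x)\,dx\le H(e)\norm{\theta_\gamma}_1$, which is bounded uniformly in $\gamma$. Let $\lambda^\gamma_1\ge\lambda^\gamma_2\ge\dots$ be its non-zero eigenvalues, with orthonormal eigenfunctions $\phi^\gamma_k$. Then
\begin{equation}\label{eq_mercer}
\sum_k\lambda_k^\gamma\abs{\phi_k^\gamma(y)}^2=\ip{M_\gamma k_y}{k_y}=\norm{\theta_\gamma^{1/2}k_y}_2^2\le\Psi(\gamma^{-1}y)^2 .
\end{equation}
For $\delta>0$ let $I_\gamma=\{k:\lambda_k^\gamma>\delta\}$, so that $\#I_\gamma\le H(e)\norm{\theta_\gamma}_1/\delta$. By \eqref{eq_mercer} and Minkowski's inequality,
\begin{equation}\label{eq_bessel}
\Big(\sum_{k\in I_\gamma}\abs{\ip F{\phi_k^\gamma}}^2\Big)^{1/2}\le\delta^{-1/2}\int\abs F\,L_\gamma\Psi .
\end{equation}
In particular $\Pi_\gamma f=\sum_{k\in I_\gamma}\ip f{\phi^\gamma_k}\phi^\gamma_k$ is defined for $f\in S_E$. The next estimate says that $\Pi_\gamma f$ approximates $f$ where $\theta_\gamma$ lives, with an error controlled by a small envelope.

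\begin{prop}\label{prop_key}
Let $\Psi_\delta=\min\{\Psi,\sqrt{\delta H(e)}\}$. Then $\norm{\Psi_\delta}_\Wc\to0$ as $\delta\to0$, and
\begin{equation}\label{eq_key}
\norm{\theta_\gamma^{1/2}(k_y-\Pi_\gamma k_y)}_2\le\Psi_\delta(\gamma^{-1}y).
\end{equation}
For $f\in S_E$,
\begin{equation}\label{eq_keyf}
\norm{\theta_\gamma^{1/2}f}_2\le\int\abs fL_\gamma\Psi,\qquad
\norm{\theta_\gamma^{1/2}(f-\Pi_\gamma f)}_2\le\int\abs fL_\gamma\Psi_\delta,
\end{equation}
and
\begin{equation}\label{eq_eig}
\ip{M_\gamma f}{\phi_k^\gamma}=\ip{\theta_\gamma f}{\phi_k^\gamma}=\lambda_k^\gamma\ip f{\phi_k^\gamma}.
\end{equation}
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem_am}(a). The square of the left side of \eqref{eq_key} equals $\sum_{k\notin I_\gamma}\lambda_k^\gamma\abs{\phi_k^\gamma(y)}^2$. This is at most $\Psi(\gamma^{-1}y)^2$ by \eqref{eq_mercer}, and at most $\delta\norm{k_y}_2^2$ by Bessel's inequality.

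We have $f=\int f(y)k_y\,dy$ and $\Pi_\gamma f=\int f(y)\Pi_\gamma k_y\,dy$ pointwise. So \eqref{eq_keyf} follows from Minkowski's inequality. In particular $\theta_\gamma f\in L^2$, which gives the first equality in \eqref{eq_eig}. For the second, integrate $\ip{\theta_\gamma k_y}{\phi^\gamma_k}=\lambda_k^\gamma\overline{\phi_k^\gamma(y)}$ against $f(y)$. Fubini's theorem applies by Lemma \ref{lem_psi} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Characterization of the atomic space}\label{sec_main}
We say that $m$ is \emph{dominating for $S_E$} if $\norm f_{S_E}\lesssim\norm{(mf)^\flat}_E$ for all $f\in S_E$. By \eqref{eq_flat}, this holds for every $E$ when $m$ is bounded away from zero. For $f\in S_E$ define
\[
b^\delta_\gamma(f)=\Big(\sum_{k\in I_\gamma}\abs{\ip f{\phi_k^\gamma}}^2\Big)^{1/2},\qquad c_\gamma(f)=\norm{L_{\gamma^{-1}}M_\gamma f}_B .
\]
If $B$ is isometrically left invariant, as in \cite{Ro}, then $c_\gamma(f)=\norm{M_\gamma f}_B$.

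\begin{theorem}\label{th_main}
Assume (A1), (A2), (B1) and (B2), with non-negative symbols of order $2$. The following are equivalent.
\begin{itemize}
\item[(i)] $m$ is dominating for $S_E$.
\item[(ii)] $\norm f_{S_E}\approx\norm{(c_\gamma(f))_\gamma}_{E_d}$ for $f\in S_E$.
\item[(iii)] For some $\delta>0$, $\norm f_{S_E}\approx\norm{(b^\delta_\gamma(f))_\gamma}_{E_d}$ for $f\in S_E$.
\end{itemize}
In that case (iii) holds for all small $\delta$. The constants in (ii) and (iii) depend on $E$ only through $C_E$ and the constant in (i).
\end{theorem}
\begin{proof}
Let $a_\gamma=\norm{\theta_\gamma^{1/2}f}_2$, and write $b_\gamma$, $c_\gamma$ for the other two sequences. By \eqref{eq_keyf} and \eqref{eq_an}, $\norm a_{E_d}\lesssim\norm f_{S_E}$.

By the Cauchy--Schwarz inequality,
\[
\abs{M_\gamma f(y)}=\abs{\ip{\theta_\gamma^{1/2}f}{\theta_\gamma^{1/2}k_y}}\le a_\gamma\Psi(\gamma^{-1}y),\qquad(mf)^\flat\le\sum_\gamma a_\gamma L_\gamma g .
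\]
With (B2) and \eqref{eq_syn} this gives
\begin{equation}\label{eq_1}
\norm c_{E_d}+\norm{(mf)^\flat}_E\lesssim\norm a_{E_d}\lesssim\norm f_{S_E}.
\end{equation}

Next apply \eqref{eq_bessel} to $F=M_\gamma f$ and to $F=\theta_\gamma f$, and use \eqref{eq_eig} and $\theta_\gamma\le m$. We obtain
\[
b_\gamma\le\delta^{-3/2}C_\Psi c_\gamma,\qquad b_\gamma\le\delta^{-3/2}\int\abs{mf}L_\gamma\Psi .
\]
Hence, by \eqref{eq_an},
\begin{equation}\label{eq_2}
\norm b_{E_d}\lesssim\delta^{-3/2}\min\big\{\norm c_{E_d},\ \norm{(mf)^\flat}_E\big\}.
\end{equation}

Finally, $\norm{\theta_\gamma^{1/2}\Pi_\gamma f}_2\le\norm m_\infty^{1/2}b_\gamma$. So \eqref{eq_keyf} and \eqref{eq_an} give
\begin{equation}\label{eq_3}
\norm a_{E_d}\lesssim\norm b_{E_d}+\norm{\Psi_\delta}_\Wc\norm f_{S_E},
\end{equation}
with a constant independent of $\delta$.

All the upper bounds in the theorem follow from \eqref{eq_1} and \eqref{eq_2}. The same estimates show that each of (i), (ii) and (iii) implies $\norm f_{S_E}\lesssim\norm a_{E_d}$. Given this, the last term of \eqref{eq_3} can be absorbed for all small $\delta$, which proves (iii). Then \eqref{eq_2} yields (i) and (ii).
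\end{proof}

When $m$ is bounded below there is also a linear reconstruction formula, which does not depend on $E$.

\begin{theorem}\label{th_atoms}
Under the assumptions of Theorem \ref{th_main}, suppose that $m\ge A>0$. There are $\delta>0$, an envelope $\Psi'$ and functions $\tilde\phi^\gamma_k\in\Hc$, $k\in I_\gamma$, such that $\abs{\phi_k^\gamma}+\abs{\tilde\phi_k^\gamma}\le L_\gamma\Psi'$ and, for every environment $E$ and every $f\in S_E$,
\begin{equation}\label{eq_exp}
f=\sum_\gamma\sum_{k\in I_\gamma}\ip f{\phi_k^\gamma}\tilde\phi_k^\gamma=\sum_\gamma\sum_{k\in I_\gamma}\ip f{\tilde\phi_k^\gamma}\phi_k^\gamma .
\end{equation}
The series converge absolutely at every point. The map $f\mapsto(M_\gamma f)_\gamma$ has a linear left inverse, bounded with respect to the norm in Theorem \ref{th_main}(ii). A function $f\in S_{L^\infty_{1/w}}$ belongs to $S_E$ if and only if $(c_\gamma(f))_\gamma\in E_d$.
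\end{theorem}
\begin{proof}
Let $\psi_k^\gamma=P(m^{-1}\theta_\gamma\phi_k^\gamma)$. By Lemma \ref{lem_psi}, $\abs{\psi_k^\gamma}\le A^{-1}\norm m_\infty^{1/2}L_\gamma\Psi$. Since $\sum_\gamma m^{-1}\theta_\gamma=1$, we have
\[
D(x,y):=K(x,y)-\sum_\gamma\sum_{k\in I_\gamma}\psi_k^\gamma(x)\overline{\phi_k^\gamma(y)}
=\sum_\gamma\ip{m^{-1}\theta_\gamma(k_y-\Pi_\gamma k_y)}{k_x}.
\]
By \eqref{eq_key} and Lemma \ref{lem_psi},
\[
\abs{D(x,y)}\le A^{-1}\sum_\gamma\Psi_\delta(\gamma^{-1}y)\Psi(\gamma^{-1}x)\le\Lambda(y^{-1}x),\qquad\Lambda=\frac\rho{A\abs V}\,(\Psi_\delta^\vee)^\#*\Psi_\# .
\]
The last step averages $\Psi_\delta(\gamma^{-1}y)\Psi(\gamma^{-1}x)\le(\Psi_\delta^\vee)^\#(y^{-1}t)\Psi_\#(t^{-1}x)$ over $t\in\gamma V$.

As $\delta\to0$ we have $\norm\Lambda_\Wc\to0$. Fix $\delta$ so that $\Lambda'=\sum_{n\ge1}\Lambda^{*n}\in\Wc$. Denote also by $D$ the integral operator with kernel $D(x,y)$. It satisfies $PD=D$ and $\abs{DF}\le\abs F*\Lambda$. Put $\tilde\phi_k^\gamma=\sum_{n\ge0}D^n\psi_k^\gamma$. Then $\tilde\phi_k^\gamma\in\Hc$ and $\abs{\tilde\phi_k^\gamma}\lesssim L_\gamma(\Psi+\Psi*\Lambda')$. The bound for $\phi_k^\gamma$ comes from \eqref{eq_mercer}.

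For $f\in S_E$ we have $f-Df=\sum_{\gamma,k}\ip f{\phi_k^\gamma}\psi_k^\gamma$. Also $D^nf\to0$ pointwise, because $\abs f*\Lambda'$ is finite. Applying $\sum_nD^n$ gives the first expansion. All interchanges are justified by \eqref{eq_an} and \eqref{eq_syn}.

Taking $f=k_y$ and using the symmetry of $K$, we get $K(x,y)=\sum_{\gamma,k}\phi_k^\gamma(x)\overline{\tilde\phi_k^\gamma(y)}$. Integration against $f(y)$ gives the second expansion.

By \eqref{eq_eig}, a left inverse is
\[
(F_\gamma)_\gamma\mapsto\sum_\gamma\sum_{k\in I_\gamma}(\lambda_k^\gamma)^{-1}\ip{F_\gamma}{\phi_k^\gamma}\tilde\phi_k^\gamma .
\]
It maps boundedly into $S_E$ by (B2) and \eqref{eq_syn}. The formula is the same for $E$ and for $L^\infty_{1/w}$, which proves the last claim.
\end{proof}

\section{Optimality of the assumptions}\label{sec_sharp}
We identify the affine group with the upper half-plane, with product $(x+iy)\cdot z'=x+yz'$ and Haar measure $y^{-2}dA$. For an integer $\kappa\ge2$ let
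\[
\beta=\kappa+2,\qquad p=1,\qquad w=\max\{y^{\kappa+1},y^{-\kappa}\},\qquad\norm F_E=\norm{y^{-\kappa}F}_\infty .
\]
Let $\Hc$ consist of the functions $y^\beta F\in L^2(\Gc)$ with $F$ holomorphic. This is the range of the transform with a Cauchy wavelet, and $S_E$ corresponds to an analytic Besov space. The reproducing kernel is the normalized Bergman kernel
\[
K(z,\zeta)=c_\beta\,(\operatorname{Im}z\operatorname{Im}\zeta)^\beta(z-\bar\zeta)^{-2\beta}.
\]
It is dominated by $H=\abs{c_\beta}y^\beta\abs{z+i}^{-2\beta}$. This function is symmetric and satisfies $H^\natural\lesssim H$, and $H\in L^1_w$ because $\beta>\kappa+1$. So (A1) and (A2) hold, and so do the corresponding assumptions of \cite{Ro}. Let $\Gamma=\{2^j(k+i):j,k\in\Zst\}$.

\begin{theorem}\label{th_counter}
In each of the following cases there are $\kappa$, symbols satisfying (B1) with $m\approx1$, and a non-zero $f\in S_E$ such that $M_\gamma f=0$ for every $\gamma$.
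\begin{itemize}
\item[(a)] The symbols are non-negative and have a prescribed order $s<2$.
\item[(b)] The symbols are real, smooth, and supported in $\gamma U$ for a fixed compact $U$.
\end{itemize}
In both cases $P(mf)=0$ as well.
\end{theorem}
\begin{proof}
Let $f(z)=y^\beta z^{-2}$, so that $f^\#\lesssim y^\kappa$. The functions $y^\beta(z+i\varepsilon)^{-2}(1-i\varepsilon z)^{-\beta}$ lie in $\Hc$, are bounded by $\abs f$, and tend to $f$ as $\varepsilon\to0$. Hence $Pf=f$ and $f\in S_E$.

For a bounded real symbol of the form $\theta=y^2\nu/\abs f^2$ we have
\begin{equation}\label{eq_null}
\overline{P(\theta f)(\zeta)}=\int\nu\,G_\zeta\,dA,\qquad G_\zeta=k_\zeta/f=C(\zeta)\,z^2(z-\bar\zeta)^{-2\beta}.
\end{equation}
The function $G_\zeta$ is holomorphic in the half-plane and is $O(\abs z^{-6})$ at infinity.

(a) We use weighted cones on which such functions integrate to zero, in the spirit of null quadrature domains \cite{Sa}. Let $y_\gamma=\operatorname{Im}\gamma$ and $C_\gamma=\{z:\pi/4<\arg(z-\gamma)<3\pi/4\}$. Define
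\[
\nu_\gamma=\abs{f(\gamma)}^2y_\gamma^{-4}\abs{z-\gamma}^2\chi_{C_\gamma},\qquad\theta_\gamma=y^2\nu_\gamma/\abs f^2 .
\]
By Cauchy's theorem, $\int_0^\infty r^3G_\zeta(\gamma+re^{i\varphi})\,dr=e^{-4i\varphi}J$, where $J$ does not depend on $\varphi\in[\pi/4,3\pi/4]$. The integral of $e^{-4i\varphi}$ over this interval is zero. So $M_\gamma f=0$ by \eqref{eq_null}.

For $z\in C_\gamma$ put $t=y/y_\gamma>1$. Then
\[
\theta_\gamma(z)=t^{2-2\beta}\,\frac{\abs{z-\gamma}^2}{y_\gamma^2}\,\frac{\abs z^4}{\abs\gamma^4}.
\]
Since $\abs{z-\gamma}\le\sqrt2\,ty_\gamma$ and $\abs z\le3t\abs\gamma$, we get $\theta_\gamma(z)\lesssim t^{4-2\kappa}$. Thus $\theta_\gamma\lesssim L_\gamma g_0$, where $g_0=y^{4-2\kappa}\chi_{\{\abs x\le y,\ y\ge1\}}$.

Let $g$ be a suitable multiple of $(g_0^\#)^{1/s}$. Then $g^\natural\lesssim y^{(4-2\kappa)/s}\chi_{\{\abs x\le Cy,\ y\ge1/C\}}$. This lies in $L^1_w$ when $(2\kappa-4)/s>\kappa+1$, which holds for large $\kappa$ because $s<2$. So the symbols have order $s$.

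A point $z$ lies in at most $2t$ cones of the level $y_\gamma=y/t$. Summing over the dyadic levels shows that $m$ is bounded if $\kappa\ge3$. For the lower bound, choose $\gamma$ with $2\le t<4$ and $\abs{x-\operatorname{Re}\gamma}\le y_\gamma/2$. Then $z\in C_\gamma$, $\abs{z-\gamma}\ge y_\gamma$ and $\abs\gamma\le3\abs z$. Hence $\theta_\gamma(z)\gtrsim1$.

(b) Take a smooth partition of unity $\{\eta_\gamma\}$ with $\eta_\gamma$ supported in $\gamma U$, and with $y^{\abs\alpha}\partial^\alpha\eta_\gamma$ uniformly bounded for $\abs\alpha\le2$. Let $u=\abs f^2=y^{2\beta}\abs z^{-4}$ and $\theta_\gamma=y^2\nabla^2(\eta_\gamma u)/u$, where $\nabla^2$ is the Laplacian. These symbols are uniformly bounded. Since $G_\zeta$ is harmonic, \eqref{eq_null} and Green's formula give $M_\gamma f=0$. Finally,
\[
m=\frac{y^2\nabla^2u}u=2\beta(2\beta-1)-16(\beta-1)\frac{y^2}{\abs z^2}\ge4\beta^2-18\beta+16>0,
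\]
because $\beta\ge4$.

In both cases, summing over $\gamma$ gives $P(mf)=0$.
\end{proof}

For $\kappa\ge6$ the symbols in (a) satisfy the envelope condition of \cite{Ro}. Thus the conclusion of \cite[Theorem 4]{Ro} is false for the affine group, even for non-negative symbols.

\begin{rem}
Self-adjointness of $P$ is also needed. On a group with two elements, let $PF=(2F_1-F_2)(1,1)$ and $\theta=(1,2)$. Then $P(\theta f)=0$ for $f=(1,1)$.
\end{rem}

\begin{rem}
Condition (i) of Theorem \ref{th_main} can depend on $E$. On $\Zst\times\Zst_2$ let $w=2^{\abs n}$, $Tu(n)=u(n+1)-2u(n)$ and $\Hc=\{(u,\varepsilon Tu):u\in\ell^2\}$. For small $\varepsilon$, the Neumann series of $(I+\varepsilon^2T^*T)^{-1}$ shows that (A2) holds. The symbol $m=(0,1)$ is dominating for $\ell^2$, where $T$ is bounded below. It is not dominating for $\ell^\infty_{1/w}$, since $Tu=0$ for $u(n)=2^n$.
\end{rem}

\section{Complex symbols}\label{sec_limits}
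\subsection{Setting}
We now allow \emph{complex symbols of order $1$}, and add the following assumption.
\begin{itemize}
\item[(C)] $\Gc$ is second countable and $K$ is continuous. For each $x$ there is a measurable $\sigma_x$ with $\abs{\sigma_x}=1$ and $K(xy,xz)=\sigma_x(y)\overline{\sigma_x(z)}K(y,z)$.
\end{itemize}
Set $\tau_xu(xy)=\sigma_x(y)u(y)$ and $\theta^x=\theta(x\,\cdot)$. Then $P(\theta\,\tau_xu)=\tau_xP(\theta^xu)$.

In this section $B$ is as in \cite{Ro}. That is, it is a solid Banach space on which left translations are isometries, $\Wc\hookrightarrow B$, $L^1*B\hookrightarrow B$, and $\sup F^\flat\lesssim\norm F_B$. It follows that
\begin{equation}\label{eq_B}
\norm{PF}_\infty\lesssim\norm{PF}_B\lesssim\norm F_1 .
\end{equation}

The \emph{limit family} of a sequence $(x_n)$ in $\Gc$ is the set of all weak* cluster points in $L^\infty$ of sequences $(\theta_{\gamma_n}^{x_n})_n$, with $\gamma_n\in\Gamma$ arbitrary. It \emph{annihilates} $f$ if $P(\theta f)=0$ for all its members $\theta$. For a symmetric envelope $\Xi\ge H$, let $S^\Xi$ be the space of all $f$ such that $\abs f*\Xi$ is locally bounded and $f=Pf$. It contains every $S_E$. The criterion is the following.
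\begin{itemize}
\item[(U)] For some $\Xi$, no limit family annihilates a non-zero element of $S^\Xi$.
\end{itemize}
Enlarging $\Xi$ preserves this property.

\begin{theorem}\label{th_limits}
Assume (A2), (C) and (B1) with order $1$. If (U) holds, then for every environment $E$,
\begin{equation}\label{eq_equiv}
\norm f_{S_E}\approx\norm{(\norm{M_\gamma f}_B)_\gamma}_{E_d},\qquad f\in S_E,
\end{equation}
with constants that depend on $E$ only through $C_E$. Conversely, if $p=1$ and \eqref{eq_equiv} holds uniformly for all environments with $C_E=1$, then (U) holds.
\end{theorem}

\subsection{Two lemmas}
For $v$ such that $\abs v*H$ is locally bounded, define
\[
q(v,x)=\sum_\gamma\norm{P(\theta_\gamma^xPv)}_B\;\chi_{x^{-1}\gamma V}.
\]
This is subadditive in $v$, and the right side of \eqref{eq_equiv} equals $\norm{q(f,e)}_E$. For $f=Pf$,
\begin{equation}\label{eq_cov}
q(\tau_z^{-1}f,xz)(t)=q(f,x)(zt).
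\end{equation}
By \eqref{eq_avg}, $\int\abs{\theta_\gamma k_y}\lesssim g*H_\#(\gamma^{-1}y)$. With \eqref{eq_B} this gives
\[
\norm{P(\theta_\gamma^xPv)}_B\lesssim\int\abs{v(y)}\,(g*H_\#)(\gamma^{-1}xy)\,dy .
\]
Hence there is a symmetric envelope $\Omega\ge H$ such that
\begin{equation}\label{eq_q}
q(v,x)\le\abs v*\Omega,\qquad x\in\Gc .
\end{equation}
By Lemma \ref{lem_am}, this proves the upper bound in \eqref{eq_equiv}.

\begin{lemma}\label{lem_A}
The limit family of $(x_n)$ annihilates $f\in S^\Omega$ if and only if $q(f,x_n)\to0$ pointwise.
\end{lemma}
\begin{proof}
Bounded sets in $L^\infty$ are weak* metrizable. If $\theta_n:=\theta^{x_n}_{\gamma_n}\to\theta$ weak* along a subsequence, then $P(\theta_nf)\to P(\theta f)$ pointwise, because $f\,\overline{k_y}\in L^1$.

Suppose that $q(f,x_n)\to0$, and let $\theta\neq0$ be such a limit. By (B1), $x_n^{-1}\gamma_n$ does not tend to infinity, so we may assume that it converges to some $z$. Then $\norm{P(\theta_nf)}_B\le q(f,x_n)(z)\to0$, and $P(\theta f)=0$ by \eqref{eq_B}.

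Conversely, suppose that the limit family annihilates $f$, and fix $z$. At most $\rho$ terms contribute to $q(f,x_n)(z)$. So it suffices to show that $\norm{P(\theta_nf)}_B\to0$ along any subsequence for which $z\in x_n^{-1}\gamma_nV$ and $\theta_n\to\theta$ weak*.

Let $v=f\chi_{U_j}$. The map $y\mapsto\overline{k_y}\,Pv$ is continuous into $L^1$, so $P(\theta_nPv)$ converges locally uniformly. It is dominated by a multiple of $\abs v*H*H\in\Wc$, so it converges in $\Wc$ and hence in $B$. By \eqref{eq_q},
\[
\norm{P(\theta_nP(f-v))}_B\le\abs{f-v}*\Omega(z),
\]
which tends to $0$ as $j\to\infty$, uniformly in $n$. Therefore $P(\theta_nf)$ converges in $B$. The limit is its pointwise limit $P(\theta f)=0$.
\end{proof}

\begin{lemma}\label{lem_B}
Let $\Xi_0$ and $\Xi_1$ be symmetric envelopes with $\Omega\le\Xi_0\ll\Xi_1$. Suppose that $f_n=Pf_n$, $f_n(e)=1$, $\sup_n\int\abs{f_n}\Xi_1<\infty$ and $q(f_n,x_n)\to0$ pointwise. Then there is $f\in S^{\Xi_0}$ with $f(e)=1$ such that $q(f,x_n)\to0$ pointwise along a subsequence.
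\end{lemma}
\begin{proof}
The quantity $\sup_y\abs{K(x,y)}/\Xi_1(y)$ is locally bounded in $x$. Also $\sup_y\abs{K(x,y)-K(x',y)}/\Xi_1(y)\to0$ as $x'\to x$, since $K$ is continuous and $H\ll\Xi_1$. So the $f_n$ are locally uniformly bounded and equicontinuous, and a subsequence converges locally uniformly to some $f$.

By Fatou's lemma $\int\abs f\Xi_1<\infty$, so $\abs f*\Xi_0$ is locally bounded. Since $\Xi_0\ll\Xi_1$, we also have $\abs{f-f_n}*\Xi_0\to0$ pointwise. Therefore $f=Pf$, and $q(f,x_n)\le q(f_n,x_n)+\abs{f-f_n}*\Omega\to0$.
\end{proof}

\subsection{Proof of sufficiency}
Let (U) hold with $\Xi_0\ge\Omega$, take $\Xi_1\gg\Xi_0$, and let $\varepsilon>0$. We claim that there is $n$ such that, for all $f\in S^{\Xi_1}$ and all $x$,
\[
\abs{f(x)}\le n\sum_{\gamma\in xU_n}\norm{M_\gamma f}_B+\varepsilon\,\abs f*\Xi_1(x).
\]
Suppose that for each $n$ this fails for some function at some point $x_n$. Apply $\tau_{x_n}^{-1}$ and normalize. We obtain functions with $f_n(e)=1$, $\int\abs{f_n}\Xi_1\le1/\varepsilon$ and $q(f_n,x_n)\to0$ pointwise. By Lemmas \ref{lem_B} and \ref{lem_A}, this contradicts (U).

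For $f\in S_E$, the claim and Lemma \ref{lem_am}(b) give
\[
\norm f_{S_E}\lesssim n\norm{\chi_{U_n^{-1}}}_\Wc\norm{q(f,e)}_E+\varepsilon\norm f_{S_E},
\]
with a constant independent of $\varepsilon$. Taking $\varepsilon$ small proves \eqref{eq_equiv}. \qed

\subsection{Proof of necessity}
Let $p=1$, and suppose that $\norm f_{S_E}\le C_0\norm{q(f,e)}_E$ for all $f\in S_E$ whenever $C_E=1$.

\emph{Step 1. For each bounded $f=Pf$ there is $\Phi\ge0$ with $\Phi_\#\in L^1_w$ such that}
\begin{equation}\label{eq_step1}
\abs{f(x)}\le\int q(f,e)(xz)\,\Phi(z)\,dz,\qquad x\in\Gc .
\end{equation}
We may assume $f\ne0$. Let $\varepsilon=(4C_0w(e))^{-1}$, and let $F_0=q(f,e)+\varepsilon f^\#$, which is bounded. Let $E$ consist of the functions $F$ such that $\abs F\le\sum_ja_jR_{y_j}F_0$ a.e., for some points $y_j$ and numbers $a_j\ge0$ with $\sum_ja_jw(y_j)<\infty$. Give $E$ the infimum of these sums as norm.

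This is a solid Banach space, embedded in $L^\infty$, with $\norm{R_x}\le w(x)$. It contains $\chi_V$, because $f^\#$ is bounded below on some open set. So $E$ is an environment with $C_E=1$. Moreover $f\in S_E$ and $\norm{q(f,e)}_E\le w(e)$.

By hypothesis, $f^\#\le TF_0$ a.e., where $T=\sum_ja_jR_{y_j}$ and $\sum_ja_jw(y_j)\le1/(2\varepsilon)$. Since $f$ is bounded, iteration gives
\[
f^\#\le\sum_{n\ge1}\varepsilon^{n-1}T^nq(f,e)=\sum_jb_jR_{z_j}q(f,e)\quad\text{a.e.},\qquad\sum_jb_jw(z_j)<\infty .
\]
Averaging over $xV$ yields \eqref{eq_step1} with $\Phi=\abs V^{-1}\sum_jb_j\Delta(z_j)^{-1}\chi_{Vz_j}$. We have $\Phi_\#\in L^1_w$, because $\int_{V^2z}w\lesssim\Delta(z)w(z)$.

\emph{Step 2. There is a symmetric envelope $\Xi_0\ge\Omega$ with the following property: if $f\in S^{\Xi_0}$, $x_n\to\infty$ and $q(f,x_n)\to0$ pointwise, then $f(e)=0$.}

This is vacuous for compact $\Gc$. Otherwise we apply Step 1 to a single function that contains all the configurations at infinity.

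Let $\mathcal V$ be a countable set of bounded, compactly supported functions that is dense in $L^1$. For $v\in\mathcal V$ the functions $q(v,x)$ lie in a fixed ball of $L^\infty$. Let $d_v$ be a metric for the weak* topology of this ball, and let $\mathcal Q_v$ be the set of cluster points of $q(v,x)$ as $x\to\infty$. Choose a countable dense subset of each $\mathcal Q_v$. Let $(v_i,q_i)_{i\ge1}$ list each of the resulting pairs infinitely often.

Put $u_i=Pv_i/(1+\norm{Pv_i}_\infty)$, which vanishes at infinity. Choose compact sets $Q_i\supseteq U_i$ with $\abs{u_i}\le2^{-i}$ outside $Q_i$. Then choose points $x_i$ inductively, so far out that the sets $x_iQ_i$ are pairwise disjoint and
\[
\sum_{j<i}\abs{\tau_{x_j}u_j}\le2^{-i}\ \text{ on }x_iQ_i,\qquad d_{v_i}(q(v_i,x_i),q_i)\le2^{-i}.
\]
The function $f_*=\sum_j\tau_{x_j}u_j$ satisfies $\abs{f_*}\le2$ and $f_*=Pf_*$. The differences $r_i=\tau_{x_i}^{-1}f_*-u_i$ satisfy $\abs{r_i}\le2$ everywhere and $\abs{r_i}\le2^{1-i}$ on $Q_i$.

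Let $\Phi$ be given by Step 1 for $f_*$. Evaluating \eqref{eq_step1} at $x_i$, and using \eqref{eq_cov} and \eqref{eq_q}, we get
\[
\abs{u_i(e)}\le\int q(u_i,x_i)\,\Phi+\abs{r_i(e)}+\int(\abs{r_i}*\Omega)\,\Phi .
\]
The last two terms tend to $0$ by dominated convergence. Passing to the limit along the repetitions of a pair $(v,q)$ gives $\abs{Pv(e)}\le\int q\,\Phi$. By density this holds for all $q\in\mathcal Q_v$. Therefore
\begin{equation}\label{eq_step2}
\abs{Pv(e)}\le\liminf_{x\to\infty}\int q(v,x)\,\Phi,\qquad v\in\mathcal V .
\end{equation}

Since $(\Phi*\Omega)^\natural\le\Phi_\#*\Omega^\#\in L^1_w$, there is a symmetric envelope $\Xi_0\ge\Omega+\Phi*\Omega$. By \eqref{eq_q},
\[
\int q(v,x)\,\Phi\le\int(\abs v*\Omega)\,\Phi\le\int\abs v\,\Xi_0 .
\]
So both sides of \eqref{eq_step2} are continuous in $v$ for the norm of $L^1_{\Xi_0}$, and the inequality extends to $v=f\in S^{\Xi_0}$. Dominated convergence completes Step 2.

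\emph{Step 3.} Take $\Xi_1\gg\Xi_0$, and take $\varepsilon>0$ so small that $\Lambda=\sum_{n\ge1}\varepsilon^n\Xi_1^{*n}\in\Wc$. We verify (U) with the symmetric envelope $\Xi=\Lambda/\varepsilon\ge\Xi_1$. Let $f\in S^\Xi$ be annihilated by the limit family of $(x_n)$.

If $x_n\to\infty$, then by Lemma \ref{lem_A} and \eqref{eq_cov} we can apply Step 2 to $\tau_z^{-1}f$ and the sequence $(x_nz)$. This gives $f(z)=0$ for every $z$.

Otherwise $(x_n)$ has a cluster point $x$. The limit family then contains every $\theta_\gamma^x$, so $q(f,x)=0$. We claim that $\abs f\le\varepsilon\abs f*\Xi_1$ outside some compact set $Q$. If not, the inequality fails at points $z_n\to\infty$. Normalized multiples of $\tau_{z_n}^{-1}f$ then satisfy the hypotheses of Lemma \ref{lem_B} for the sequence $xz_n\to\infty$. This contradicts Step 2.

Since $\abs f*\Lambda$ is finite, we may iterate the claim to obtain $\abs f\le\abs f\chi_Q+(\abs f\chi_Q)*\Lambda$. So $f$ is bounded. Now $\tau_xf\in S_{L^\infty}$ and $q(\tau_xf,e)=0$. The hypothesis for $E=L^\infty$ gives $f=0$. \qed

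\subsection{Consequences}
\begin{coro}\label{cor_exact}
Under the assumptions of Theorem \ref{th_limits}, if $m\equiv1$ then \eqref{eq_equiv} holds for every environment.
\end{coro}
\begin{proof}
Let $f\in S^\Omega$ be annihilated by the limit family of $(x_n)$. For every $n$ we have $f(y)=\sum_\gamma P(\theta_\gamma^{x_n}f)(y)$. For fixed $j$, the terms with $\gamma\in x_nU_j$ have a sum that tends to $0$, by Lemma \ref{lem_A} and \eqref{eq_B}.

The remaining symbols have a uniformly bounded sum. Its $L^1$ norm on $tV$ is at most $\sum_{\gamma\notin x_nU_j}g(\gamma^{-1}x_nt)$, which tends to $0$ as $j\to\infty$, uniformly in $n$. Since $f\,\overline{k_y}\in L^1$, their contribution is uniformly small for large $j$. Thus $f(y)=0$, and (U) holds.
\end{proof}
For $p=1$ this is the norm equivalence of \cite[Theorem 5]{Ro}.

Under a unique continuation property, domination becomes a geometric condition. For Bergman and Fock spaces this is a classical fact \cite{Lu,JPR}.

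\begin{coro}\label{cor_thick}
Assume (C), $K\ne0$, and the hypotheses of Theorem \ref{th_main}. Suppose that, for some $\Xi$, no non-zero element of $S^\Xi$ vanishes on a set of positive measure. Then the conditions of Theorem \ref{th_main} hold for one environment, or equivalently for all, if and only if $\inf_x\int_{xU}m>0$ for some compact $U$.
\end{coro}
\begin{proof}
Suppose that the infimum is positive. Condition (i) depends only on $m$. So we may replace the symbols by $m\chi_{Q_\gamma}$, where $\{Q_\gamma\}$ is a measurable partition of $\Gc$ with $Q_\gamma\subseteq\gamma V$, indexed by a suitable relatively separated set. Every limit family then contains a non-zero, compactly supported $\theta\ge0$. If $f\in S^\Xi$ and $P(\theta f)=0$, then $\int\theta\abs f^2=\ip{P(\theta f)}f=0$, and so $f=0$. Hence (U) holds. Theorems \ref{th_limits} and \ref{th_main}, with $B=L^2$, give (i) for every $E$.

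Conversely, suppose that $\int_{x_nU_n}m\to0$, and let $f_n=k_{x_n}$. Then $f_n^\#\ge K(e,e)\chi_{x_nV}$, with $K(e,e)>0$. Also $(mf_n)^\flat=L_{x_n}\Phi_n$, where $\Phi_n\lesssim H^\#$ and $\Phi_n\to0$ locally uniformly. By Lemma \ref{lem_am},
\[
\norm{(mf_n)^\flat}_E\lesssim\norm{\Phi_n}_\Wc\norm{\chi_{x_nV}}_E=o(\norm{f_n}_{S_E}).
\]
So (i) fails for every $E$.
\end{proof}

\section{Covers of arbitrary size}\label{sec_large}
In $\Hc$ the localization assumption can be dropped. Let $\{\theta_i\}$ be any countable family of non-negative measurable functions with $\sum_i\theta_i\le M$. For $\delta>0$ set
\[
X_i=\{x:\theta_i^\flat(x)\ge\delta\},\qquad m_\delta=\sum_i\theta_i\chi_{X_i}.
\]
Thus $m_\delta$ discards the parts of the symbols that have small local mass.

\begin{theorem}\label{th_large}
Under (A2), the equivalence $\sum_i\norm{P(\theta_if)}_2^2\approx\norm f_2^2$ holds on $\Hc$ if and only if there are $\delta,c>0$ such that
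\begin{equation}\label{eq_mdelta}
\int m_\delta\abs f^2\ge c\norm f_2^2,\qquad f\in\Hc .
\end{equation}
This is the case if $\sum_i\theta_i\ge A>0$ and each set $xV$ meets at most $N$ of the sets $\{\theta_i>0\}$.
\end{theorem}
\begin{proof}
The upper bound follows from $\sum_i\theta_i^2\le M^2$.

Let $V_0$ be a symmetric open neighborhood of $e$ with $V_0^2\subseteq V$. Schur's test gives $\norm{f^\#}_2\le\norm{\abs f*H^\#}_2\lesssim\norm f_2$ on $\Hc$. So \eqref{eq_avg}, with $V_0$ in place of $V$, yields for $\theta\ge0$
\begin{equation}\label{eq_carl}
\int\theta\abs f^2\le C\Big(\sup_x\int_{xV_0}\theta\Big)\norm f_2^2,\qquad f\in\Hc .
\end{equation}
Let $\theta_i'=\theta_i\chi_{\Gc\setminus X_i}$. If $xV_0$ contains a point $t\notin X_i$, then $xV_0\subseteq tV$. Hence $\int_{xV_0}\theta_i'\le\delta$ for every $x$. Under the hypotheses of the last sentence of the theorem, \eqref{eq_carl} gives $\int m_\delta\abs f^2\ge(A-CN\delta)\norm f_2^2$. This proves that sentence.

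\emph{Necessity.} By \eqref{eq_carl} and duality, $\norm{P(\theta_i'f)}_2^2\le C\delta\int\theta_i'\abs f^2$. Therefore
\[
\sum_i\norm{P(\theta_if)}_2^2\le2M\int m_\delta\abs f^2+2CM\delta\norm f_2^2 .
\]
For small $\delta$, the norm equivalence implies \eqref{eq_mdelta}.

\emph{Sufficiency.} Let $Q$ be a symmetric, open, relatively compact neighborhood of $e$, and let $\zeta_i=\frac1n\sum_{k=1}^n\chi_{X_iQ^k}$. Then $0\le\zeta_i\le1$ and $\zeta_i=1$ on $X_i$. Also $\abs{\zeta_i(xy)-\zeta_i(x)}\le1/n$ for $y\in Q$. So, for $f\in\Hc$,
\[
\abs{P(\zeta_if)-\zeta_if}\le\abs f*H_0,\qquad H_0=H\cdot(n^{-1}\chi_Q+\chi_{\Gc\setminus Q}).
\]
Choose $Q$ and $n$ so that $M\norm{H_0}_1\le c/2$. Since $H_0$ is symmetric, Schur's test gives
\[
\sum_i\operatorname{Re}\ip{P(\theta_if)}{\zeta_if}=\sum_i\operatorname{Re}\ip{\theta_if}{P(\zeta_if)}\ge\int m_\delta\abs f^2-M\norm{H_0}_1\norm f_2^2\ge\frac c2\norm f_2^2 .
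\]
If $\zeta_i(x)\ne0$, then $\int_{xQ^nV}\theta_i\ge\delta$. So at most $M\abs{Q^nV}/\delta$ of the $\zeta_i$ are non-zero at any point, and $\sum_i\norm{\zeta_if}_2^2\lesssim\norm f_2^2$. The Cauchy--Schwarz inequality now gives the lower bound.
\end{proof}

\section{Applications}\label{sec_app}
\subsection{Coorbit spaces}
Let $\pi$ be a continuous unitary representation of a second countable group $\Gc$, possibly projective with a continuous cocycle. Let $h$ be a vector such that $V_hu=\ip u{\pi(\cdot)h}$ is an isometry into $L^2(\Gc)$ and $V_hh\in\Wc$. Then $K(x,y)=\ip{\pi(y)h}{\pi(x)h}$ satisfies (A2) and (C).

The transform $V_h$ identifies the coorbit space of $E$ with $S_E$; see \cite{FG}, and \cite{VV} for quasi-Banach spaces. It carries the localization operator $\Loc_\theta u=V_h^*(\theta V_hu)$ to the multiplier with symbol $\theta$. So all the preceding results apply to coorbit spaces.

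For the Gaussian window and for Cauchy wavelets, take $\Xi\gg H$. The elements of $S^\Xi$ are then holomorphic up to a non-vanishing factor, so Corollary \ref{cor_thick} applies.

\subsection{Time-scale decompositions}
Let $\Gc=\Rst^d\rtimes(0,\infty)$ act by translations and dilations. Let $h$ be a normalized radial Schwartz wavelet with all moments vanishing. For $0<r,t\le\infty$ and $\alpha\in\Rst$, the Besov space $\dot B^\alpha_{r,t}$ is the coorbit space of
\[
\norm F_E=\Big(\int_0^\infty\norm{F(\cdot,y)}_r^t\,y^{-t(\alpha+d/2)}\frac{dy}y\Big)^{1/t};
\]
see \cite{Ul,VV}. This is an environment for $p=\min\{1,r,t\}$ and a weight $w$ that is a maximum of two powers of $y$. Theorems \ref{th_main} and \ref{th_atoms} give the following.

\begin{coro}
Fix $R>1$. For $k\in\Zst^d$ and $j\in\Zst$, let $\theta_{k,j}\ge0$ be supported in $2^j(k+[-R,R]^d)\times[2^j/R,2^jR]$. Suppose that $\sum_{k,j}\theta_{k,j}\approx1$. Then, for all $0<r,t\le\infty$ and $\alpha\in\Rst$,
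\[
\norm u_{\dot B^\alpha_{r,t}}\approx\Big(\sum_j2^{-jt(\alpha+d/2-d/r)}\Big(\sum_k\norm{\Loc_{\theta_{k,j}}u}_2^r\Big)^{t/r}\Big)^{1/t},
\]
with the usual changes for infinite exponents. Moreover, there is $\delta>0$, depending on $r$, $t$ and $\alpha$, such that the eigenfunctions of the operators $\Loc_{\theta_{k,j}}$ with eigenvalue above $\delta$ give the expansions \eqref{eq_exp} in $\dot B^\alpha_{r,t}$.
\end{coro}

\subsection{Time-frequency decompositions}
Let $\Gc=\Rst^{2d}$ act by time-frequency shifts. Theorems \ref{th_main} and \ref{th_atoms} apply to all modulation spaces, including those with exponents below $1$ or with exponential weights. For polynomial weights we can also extend Theorem \ref{th_large}.

Let $w(z)=(1+\abs z)^a$ with $a\ge0$, let $h\in M^1_w$ with $\norm h_2=1$, and let $v$ be a $w$-moderate weight. We use the following result of Gr\"ochenig \cite[Sections 3 and 4]{Gr}. Suppose that $T$ is bounded and invertible on $L^2(\Rst^d)$, and that $\abs{\ip{T\pi(y)h}{\pi(x)h}}\le\Phi(x-y)$ for some $\Phi\in L^1_w$. Then $T^{-1}$ satisfies a bound of the same kind.

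\begin{theorem}\label{th_tf}
Let $\{\theta_i\}$ be a countable family of non-negative functions on $\Rst^{2d}$ with bounded sum. Then
\[
\norm u_{M^r_v}\approx\Big(\sum_i\norm{\Loc_{\theta_i}u}_{M^r_v}^r\Big)^{1/r},\qquad u\in M^r_v,
\]
holds for all $1\le r\le\infty$ and all $w$-moderate $v$ if and only if \eqref{eq_mdelta} holds for some $\delta,c>0$.
\end{theorem}
\begin{proof}
Necessity is the case $r=2$, $v=1$ of Theorem \ref{th_large}.

For sufficiency we pass from $L^2$ to modulation spaces by spectral invariance, as in \cite{DR}. By Theorem \ref{th_large}, $T=\sum_i\Loc_{\theta_i}^2$ is invertible on $L^2$. Since $\sum_i\theta_i(x)\theta_i(y)\le M^2$, it satisfies the bound above with $M^2H*H*H$. So $T^{-1}$ satisfies it with some $\Phi\in L^1_w$.

Let $f=V_hu$. Composing the two kernels, we obtain $\abs f\le\abs{P(\sum_i\theta_iP(\theta_if))}*\Phi$. Hence
\[
\abs f\le M\Big(\sup_i\abs{P(\theta_if)}\Big)*H*\Phi,\qquad\sum_i\abs{P(\theta_if)}\le M\,\abs f*H .
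\]
The $\ell^r$ norm of $(P(\theta_if)(x))_i$ lies between its $\ell^\infty$ and $\ell^1$ norms. Taking norms in $L^r_v$ completes the proof.
\end{proof}

In particular, Theorem \ref{th_tf} applies to every measurable partition of $\Rst^{2d}$ such that each unit ball meets a bounded number of its members. The members themselves may be unbounded. There is no analogue for Besov spaces: by Theorem \ref{th_counter}, it fails already for a family consisting of one symbol $m\approx1$.

\end{document}
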